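\documentclass[12pt, oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\large A short proof of the Yang--Buturlakin theorem on Hall subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\textbf{Abstract.} Yang and Buturlakin proved that a finite group with a Hall $\pi_1$-subgroup and a Hall $\pi_2$-subgroup has a Hall $(\pi_1\cap\pi_2)$-subgroup. We give a short proof by comparing the composition factors of the two given subgroups. The proof also shows that, in an almost simple group, one of these two subgroups contains the required one.

\section{Introduction}

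All groups in this note are finite. Given a set of primes $\pi$, a Hall $\pi$-subgroup is a subgroup whose order involves only primes from $\pi$ and whose index involves none of them. We write $E_\pi$ for the class of groups having such a subgroup, and $C_\pi$ for the class of groups having exactly one conjugacy class of them.

Solvable groups lie in $C_\pi$ for all $\pi$ by a theorem of P. Hall \cite{Hall28}. In the opposite direction, Z. Arad and M.B. Ward \cite{AW} confirmed Hall's conjecture \cite{Hall56} that only solvable groups lie in $E_{\{p,q\}}$ for all primes $p$ and $q$. A.A. Buturlakin and A.P. Khramova \cite{BK} showed more generally that a group lying in $E_{\{p,q\}}$ for all $p,q\in\pi$ has a solvable Hall $\pi$-subgroup. N. Yang and A.A. Buturlakin \cite{YB} then replaced pairs of primes by larger subsets.

\begin{theo}[\cite{YB}]\label{t:solvable}
Suppose that $2\leqslant l<|\pi|$ and that $G\in E_\rho$ for all $l$-element subsets $\rho$ of a set of primes $\pi$. Then $G$ has a solvable Hall $\pi$-subgroup.
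\end{theo}

They derived this from their main theorem, which solves A.V. Zavarnitsine's Problem 18.38 in the Kourovka Notebook \cite{Kou}.

\begin{theo}[\cite{YB}]\label{t:main}
The inclusion $E_{\pi_1}\cap E_{\pi_2}\subseteq E_{\pi_1\cap\pi_2}$ holds for all sets of primes $\pi_1$ and $\pi_2$.
\end{theo}

To obtain Theorem~\ref{t:solvable}, note that, since $l<|\pi|$, each pair $\{p,q\}\subseteq\pi$ is an intersection of finitely many $l$-element subsets of $\pi$. So $G\in E_{\{p,q\}}$ by Theorem~\ref{t:main}, and \cite{BK} applies.

Our aim is a simpler proof of Theorem~\ref{t:main}. The proof in \cite{YB} passes to an almost simple group and tabulates the arithmetic conditions under which its socle has a non-solvable Hall subgroup. It then compares the rows of the table, family by family and separately for several small dimensions. For each pair of incomparable sets of primes that survives, it finds a conjugacy class of Hall $(\pi_1\cap\pi_2)$-subgroups of the socle that is invariant under automorphisms. We look for the required subgroup inside the two given ones instead, and prove the following sharper statement.

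\begin{theo}\label{t:inside}
Let $G$ be an almost simple group, and let $H_i$ be a Hall $\pi_i$-subgroup of $G$ for $i=1,2$. Then at least one of $H_1$ and $H_2$ lies in $C_{\pi_1\cap\pi_2}$.
\end{theo}

An example from \cite{YB} shows that ``at least one'' cannot be replaced by ``both'': the group $\Sym_7$ lies in $E_{\{2,3\}}$, but its Hall $\{2,3,5\}$-subgroup $\Sym_6$ does not.

The idea is as follows. If Theorem~\ref{t:inside} fails, then $H_1$ and $H_2$ have nonabelian composition factors whose sets of prime divisors are incomparable. In the principal case, where the socle is of Lie type and its characteristic lies outside $\pi_1\cup\pi_2$, these factors are composition factors of Weyl groups. Their prime divisors therefore form initial segments of the sequence $2,3,5,7,\dots$, and any two initial segments are comparable. Thus we need neither the comparison of arithmetic conditions nor the action of automorphisms on classes of Hall subgroups.

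The proof still depends on the classification of finite simple groups. Like \cite{YB}, it uses the existence criterion of D.O. Revin and E.P. Vdovin \cite{RV11} and the known description of Hall subgroups of simple groups \cite[Appendix 1]{VR}. The reduction to almost simple groups and the treatment of alternating and sporadic groups follow \cite{YB}, where instances of Proposition~\ref{p:defining}(1) below also appear. No result proved in \cite{YB} is used.

\section{Preliminaries}

We write $\pi(G)$ for the set of primes dividing $|G|$. Two sets are \emph{comparable} if one contains the other. An \emph{initial segment} is the set of all primes not exceeding some number. In $GL_n^\eta(q)$, $SL_n^\eta(q)$ and $PSL_n^\eta(q)$, the sign $\eta=+$ indicates the linear group and $\eta=-$ the unitary one.

\begin{lemma}[{Hall, Chunikhin; see \cite[Lemma 2.1(a),(f)]{RV10}}]\label{l:normal}
Let $A$ be a normal subgroup of $G$.
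\begin{itemize}
\item[$(1)$] If $H$ is a Hall $\pi$-subgroup of $G$, then $H\cap A$ and $HA/A$ are Hall $\pi$-subgroups of $A$ and $G/A$.
\item[$(2)$] If $A$ and $G/A$ lie in $C_\pi$, then so does $G$.
\end{itemize}
\end{lemma}

We apply both parts along a composition series. By (1), each composition factor of a Hall $\pi$-subgroup of $G$ is a composition factor of a Hall $\pi$-subgroup of some composition factor of $G$. By (2), a group outside $C_\pi$ has a composition factor outside $C_\pi$.

For a section $A/B$ of $G$, let $\Aut_G(A/B)$ be the group of automorphisms that $N_G(A)\cap N_G(B)$ induces on $A/B$ by conjugation.

\begin{lemma}[{\cite{RV11}; see \cite[Corollary 4.6]{VR}}]\label{l:criterion}
Fix a composition series of $G$ refining a chief series. Then $G\in E_\pi$ if and only if $\Aut_G(A/B)\in E_\pi$ for each factor $A/B$ of this series.
\end{lemma}

In the rest of this section, \emph{$K$ is a proper non-solvable Hall $\pi$-subgroup of a simple group $S$}. The next three lemmas quote what we need from the description of such subgroups. All three give necessary conditions only. The Tits group is counted as sporadic.

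\begin{lemma}[{\cite[Lemma 10]{GRV}, \cite[Theorems 8.1 and 8.2]{VR}}]\label{l:general}
The set $\pi$ contains $2$ and $3$. If $S=\Alt_n$, then $K\simeq\Alt_{n-1}$. If $S$ is sporadic, then $\pi(K)$ is $\{2,3,5\}$, $\{2,3,5,7\}$ or $\{2,3,5,7,11\}$.
\end{lemma}

\begin{lemma}[{\cite{Rev}; see \cite[Theorems 8.3--8.6]{VR}}]\label{l:defining}
Let $S$ be of Lie type over $\mathbb F_q$ in characteristic $p\in\pi$. Then $K$ is parabolic, and one of the following holds.
\begin{itemize}
\item[$(1)$] $p=2$, $S=P\Omega^\pm_{2l}(q)$, and $K$ is the stabilizer of a singular $1$-space.
\item[$(2)$] $S=PSL_n(q)$ and $K$ is the stabilizer of a flag. If $q$ is odd, then $n$ is an odd prime, and the flag has two factors, of dimensions $1$ and $n-1$, or of dimensions $3$ and $4$.
\end{itemize}
\end{lemma}

(The other flags in the cited list have $n\in\{4,5,8,11\}$, and each of them requires $q-1$ to be odd.)

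\begin{lemma}[{\cite{RV10}; see \cite[Lemma 8.10 and Theorems 8.12--8.15]{VR}}]\label{l:cross}
Let $S$ be of Lie type over $\mathbb F_q$ in characteristic $p\notin\pi$. Then one of the following holds.
\begin{itemize}
\item[$(1)$] $S=X/Z(X)$ and $K$ lies in the image of $X\cap L$. Here $X$ is a classical group of dimension $n$, and $L$ is a subgroup of the corresponding general linear or isometry group, as follows:
\[
\begin{array}{l|l}
X & L\\ \hline
SL_n^\eta(q),\ n\geqslant3 & GL_1^\eta(q)\wr\Sym_n\\
SL_n^\eta(q),\ n\geqslant3 & (GL_2^\eta(q)\wr\Sym_k)\times GL^\eta_{n-2k}(q),\quad k=\lfloor n/2\rfloor\\
Sp_n(q),\ n\geqslant4 & SL_2(q)\wr\Sym_{n/2}\\
\Omega_n(q)\text{ or }\Omega^\pm_n(q),\ n\geqslant7 & (O_2^\pm(q)\wr\Sym_k)\times O(U),\quad \dim U=n-2k\leqslant2
\end{array}
\]
\item[$(2)$] $S$ is $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$, and $K$ is an extension of an abelian group by one of the Weyl groups $W(E_6)$, $W(E_7)$, $W(E_8)$.
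\item[$(3)$] Up to isomorphism, $(S,K)$ is one of the pairs
\begin{gather*}
(PSL_2(q),\ \Alt_5),\qquad (PSL_4^\eta(q),\ 2^4.\Alt_6),\qquad (\Omega_7(q),\ Sp_6(2)),\\
(P\Omega_8^+(q),\ \Omega_8^+(2)),\qquad (\Omega_9(q),\ 2.\Omega_8^+(2).2),\qquad (G_2(q),\ G_2(2)).
\end{gather*}
\end{itemize}
\end{lemma}

We draw one consequence from each of the last two lemmas.

\begin{prop}\label{p:defining}
Let $S$ be of Lie type over $\mathbb F_q$ in characteristic $p\in\pi$.
\begin{itemize}
\item[$(1)$] For fixed $S$ and $p$, any two of the possible sets $\pi(K)$ are comparable.
\item[$(2)$] If $p$ is odd, then $S=PSL_n(q)$ with $n$ odd, and $\pi$ contains all primes less than $n$.
\end{itemize}
\end{prop}

\begin{proof}
In case (1) of Lemma~\ref{l:defining}, we have $p=2$ and $|K|$ is determined by $S$. In case (2), let $d$ be the largest dimension of a factor of the flag. Then $d\geqslant2$, since $K$ is non-solvable. The block triangular form of $K$ gives $\pi(PSL_d(q))\subseteq\pi(K)\subseteq\pi(GL_d(q))$. The outer sets coincide, because $q-1$ divides $|PSL_d(q)|$. So $\pi(K)=\pi(GL_d(q))$, and these sets form a chain as $d$ varies. This proves (1).

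A prime $r\leqslant d+1$ divides $q(q^{r-1}-1)$ by Fermat's little theorem, and hence divides $|GL_d(q)|$. If $q$ is odd, then $d=n-1$ or $(n,d)=(7,4)$. In both cases every prime less than $n$ is at most $d+1$, which proves (2).
\end{proof}

\begin{prop}\label{p:cross}
Let $S\neq G_2(q)$ be of Lie type over $\mathbb F_q$ in characteristic $p\notin\pi$, and let $F$ be a nonabelian composition factor of $K$.
\begin{itemize}
\item[$(1)$] The set $\pi(F)$ is an initial segment.
\item[$(2)$] If $S=PSL_n(q)$ with $n$ odd, then $F\simeq\Alt_m$ with $m\leqslant\max(n,5)$.
\end{itemize}
\end{prop}

\begin{proof}
In case (1) of Lemma~\ref{l:cross}, $K$ is a Hall $\pi$-subgroup of the image of $X\cap L$, and $X\cap L$ is normal in $L$. By Lemma~\ref{l:normal}(1), $F$ is a composition factor of a Hall $\pi$-subgroup of a nonabelian composition factor of $L$. The latter factor is $\Alt_k$ with $k\leqslant n$, or $PSL_2(q)$. A non-solvable Hall $\pi$-subgroup of $\Alt_k$ is $\Alt_k$ or $\Alt_{k-1}$ by Lemma~\ref{l:general}, and one of $PSL_2(q)$ is $\Alt_5$ by Lemma~\ref{l:cross}. Hence $F\simeq\Alt_m$ with $m\leqslant\max(n,5)$. This proves (2), as the groups in (2) occur only in this case.

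Recall that $W(E_6)\simeq PSU_4(2).2$, $W(E_7)\simeq 2\times Sp_6(2)$ and $W(E_8)\simeq 2.\Omega_8^+(2).2$. So in every case $F$ is an alternating group or one of $PSU_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$. Now $\pi(\Alt_m)$ consists of the primes not exceeding $m$, while $\pi(PSU_4(2))=\{2,3,5\}$ and $\pi(Sp_6(2))=\pi(\Omega_8^+(2))=\{2,3,5,7\}$. This proves (1).
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:inside}}

Put $\sigma=\pi_1\cap\pi_2$.

\begin{proof}[Proof of Theorem~\ref{t:inside}]
Let $S$ be the socle of $G$. Then $K_i=H_i\cap S$ is a Hall $\pi_i$-subgroup of $S$. Suppose that neither $H_1$ nor $H_2$ lies in $C_\sigma$. By Lemma~\ref{l:normal}(2), each $H_i$ has a composition factor $F_i\notin C_\sigma$. Such a factor is nonabelian. Since $G/S$ is solvable, $F_i$ is a composition factor of $K_i$. Moreover, $F_i$ is a $\pi_i$-group but not a $\sigma$-group, so $\pi(F_1)\not\subseteq\pi_2$ and $\pi(F_2)\not\subseteq\pi_1$. Therefore
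\begin{equation}\tag{$*$}\label{eq:inc}
\pi(F_1),\ \pi(F_2)\text{ are incomparable, and so are }\pi(K_1),\ \pi(K_2).
\end{equation}
In particular, $K_1$ and $K_2$ are proper non-solvable subgroups of $S$. By Lemma~\ref{l:general} and \eqref{eq:inc}, we have $2,3\in\sigma$, and $S$ is neither alternating nor sporadic. So $S$ is of Lie type over a field $\mathbb F_q$ of characteristic $p$. Up to symmetry, there are three cases.

\smallskip
\textbf{1.} Let $p$ lie in both $\pi_1$ and $\pi_2$. Then $\pi(K_1)$ and $\pi(K_2)$ are comparable by Proposition~\ref{p:defining}(1), contrary to \eqref{eq:inc}.

\smallskip
\textbf{2.} Let $p$ lie in neither set. If $S=G_2(q)$, then $K_1\simeq K_2\simeq G_2(2)$ by Lemma~\ref{l:cross}. Otherwise $\pi(F_1)$ and $\pi(F_2)$ are initial segments by Proposition~\ref{p:cross}(1). Both conclusions contradict \eqref{eq:inc}.

\smallskip
\textbf{3.} Let $p\in\pi_1\setminus\pi_2$. Then $p$ is odd, since $2\in\pi_2$. By Proposition~\ref{p:defining}(2), $S=PSL_n(q)$ with $n$ odd, and $\pi_1$ contains all primes less than $n$. As $2,3\in\pi_1$, it contains all primes less than $\max(n,5)$. By Proposition~\ref{p:cross}(2), $F_2\simeq\Alt_m$ with $m\leqslant\max(n,5)$. So every prime less than $m$ lies in $\pi_1\cap\pi(F_2)\subseteq\sigma$. Since $F_2$ is not a $\sigma$-group, $m$ is a prime outside $\sigma$. The Hall $\sigma$-subgroups of $\Alt_m$ are then its subgroups of index $m$. These are the point stabilizers, which form one conjugacy class. Thus $F_2\in C_\sigma$, a contradiction.
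\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G\in E_{\pi_1}\cap E_{\pi_2}$, and let $Y=\Aut_G(A/B)$, where $A/B$ is a factor of a series as in Lemma~\ref{l:criterion}. By that lemma, $Y$ has a Hall $\pi_i$-subgroup $H_i$ for $i=1,2$, and it suffices to show that $Y\in E_\sigma$. If $A/B$ has prime order, then $Y$ is cyclic and this is clear. Otherwise $Y$ is almost simple, and some $H_i$ has a Hall $\sigma$-subgroup by Theorem~\ref{t:inside}. Since $\sigma\subseteq\pi_i$, this subgroup is a Hall $\sigma$-subgroup of $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} Z. Arad, M.B. Ward, New criteria for the solvability of finite groups, J. Algebra 77 (1982), 234--246.

\bibitem{BK} A.A. Buturlakin, A.P. Khramova, A criterion for the existence of a solvable $\pi$-Hall subgroup in a finite group, Comm. Algebra 48 (2020); arXiv:1810.05350.

\bibitem{GRV} W. Guo, D.O. Revin, E.P. Vdovin, Confirmation for Wielandt's conjecture, J. Algebra 434 (2015), 193--206; arXiv:1407.2007.

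\bibitem{Hall28} P. Hall, A note on soluble groups, J. London Math. Soc. 3 (1928), 98--105.

\bibitem{Hall56} P. Hall, Theorems like Sylow's, Proc. London Math. Soc. (3) 6 (1956), 286--304.

\bibitem{Kou} V.D. Mazurov, E.I. Khukhro (eds.), Unsolved Problems in Group Theory. The Kourovka Notebook, 18th ed., Novosibirsk, 2014.

\bibitem{Rev} D.O. Revin, Hall $\pi$-subgroups of finite Chevalley groups whose characteristic belongs to $\pi$, Siberian Adv. Math. 9 (1999), no. 2, 25--71.

\bibitem{RV10} D.O. Revin, E.P. Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, J. Algebra 324 (2010), 3614--3652; arXiv:0912.1922.

\bibitem{RV11} D.O. Revin, E.P. Vdovin, An existence criterion for Hall subgroups of finite groups, J. Group Theory 14 (2011), 93--101; arXiv:0803.3868.

\bibitem{VR} E.P. Vdovin, D.O. Revin, Theorems of Sylow type, Russian Math. Surveys 66 (2011), no. 5, 829--870.

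\bibitem{YB} N. Yang, A.A. Buturlakin, A generalization of the Arad--Ward theorem on Hall subgroups, arXiv:2501.05865 (2025).

\end{thebibliography}

\end{document}
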